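\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Creg}{\mathcal{C}_{\mathrm{reg}}}
\newcommand{\Hb}{\mathrm{H}^2_b}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Wreath products over a free group remember negatively curved lamps under measure equivalence}
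\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tucker-Drob and Wr\'obel proved that, for non-trivial groups $B$ and $C$, the wreath products $B\wr\F_2$ and $C\wr\F_2$ are measure equivalent whenever $B\times\Z$ and $C\times\Z$ are. We prove the converse when $B$ is a finite product of acylindrically hyperbolic groups and $C$ is arbitrary, and we determine what happens when the free groups have different ranks. We also show that the converse is false for finitely generated groups in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ and $H$ be countable groups. A {\bf coupling} of $G$ and $H$ is a non-zero $\sigma$-finite measure space $(\Si,\mu)$ with commuting measure-preserving actions of $G$ and $H$, each of which is free and has a fundamental domain of finite measure. Its {\bf index} is $\mu(\Si/G)/\mu(\Si/H)$. The groups are {\bf measure equivalent} (ME) if a coupling exists. We write $G\approx H$ if $G\times\Z$ and $H\times\Z$ are ME.

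By the work of Dye and Ornstein--Weiss \cite{Dye59,OW80}, the infinite amenable groups form a single ME class. At the other extreme, Monod and Shalom \cite{MS06} showed that a measure equivalence between products of negatively curved groups matches up the factors. Their results concern the class $\Creg$ of groups $B$ for which the bounded cohomology $\Hb(B,\ell^2B)$ is non-zero. This class contains all acylindrically hyperbolic groups \cite{HO13,Osi16}, and in particular all non-elementary hyperbolic groups.

This paper is about the ME classification of {\bf wreath products}
$$B\wr\G=\Big(\bigoplus_\G B\Big)\rtimes\G.$$
The problem is to decide how much of the {\bf lamp group} $B$ is remembered. Sako \cite{Sak09} and Chifan--Popa--Sizemore \cite{CPS12} proved rigidity theorems when $\G$ is a non-amenable product of infinite groups or has property (T). Under various assumptions on the lamps, they recover $\G$ and sometimes $\bigoplus_\G B$. However, the latter group does not even distinguish $B$ from $B\times B$. Quantitative versions of the problem are studied in \cite{DKLT22,CD26}.

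When $\G$ is free, there are many unexpected equivalences. Building on Bowen's method of applying Dye's Theorem along the cosets of a free factor \cite{Bow11}, Tucker-Drob and Wr\'obel \cite[Theorem 1.3]{TW24} proved that for non-trivial groups $B,C$ and $n\ge2$,
\begin{equation}\label{eqn:TW}
B\approx C\quad\Longrightarrow\quad B\wr\F_n \textrm{ and } C\wr\F_n \textrm{ are ME.}
\end{equation}
They state that they believe this hypothesis to be near optimal. We settle the question of whether it is necessary. It is necessary as soon as one of the two lamp groups is a product of negatively curved groups:

\begin{thm}\label{thm:main}
Let $B=B_1\times\cdots\times B_k$, where $k\ge1$ and each $B_a$ is in $\Creg$. Let $C$ be any countable group and let $2\le n,m<\infty$.
\begin{enumerate}
\item $B\wr\F_n$ and $C\wr\F_n$ are ME if and only if $B\approx C$.
\item $B\wr\F_n$ and $C\wr\F_m$ are ME if and only if $B^{m-1}\approx C^{n-1}$.
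\end{enumerate}
\end{thm}

It is not necessary in general, even up to taking powers:

\begin{thm}\label{thm:counter}
There are finitely generated groups $B$ and $C$, where $B$ has property (T), such that $B\wr\F_n$ and $C\wr\F_n$ are ME for all $n\ge2$, while $B^k\not\approx C^l$ for all $k,l\ge1$.
\end{thm}

\begin{remark}
By Theorem \ref{thm:main} and Lemma \ref{lem:mult}, the groups $\F_2\wr\F_n$ $(2\le n<\infty)$ are pairwise not ME. Neither are the groups $(\F_2)^k\wr\F_2$ $(k\ge1)$. To our knowledge, even these cases were open. The groups $\F_2\wr\F_n$ are all bi-Lipschitz equivalent \cite{Pap95,Dyu00}.
\end{remark}

\begin{remark}
The rigidity half of Theorem \ref{thm:main} is proved for all acting groups in $\Creg$ (Proposition \ref{prop:rigid}). For example, suppose $\G\in\Creg$ has a finite non-zero $\ell^2$-Betti number and $B$ is as in Theorem \ref{thm:main}. If $B\wr\G$ and $C\wr\G$ are ME, then $B\approx C$.
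\end{remark}

\subsection{Questions and comments}

\begin{enumerate}
\item By (\ref{eqn:TW}), Theorem \ref{thm:main} remains true if $B$ has an additional amenable direct factor. The assumption $k\ge1$ is needed: for non-trivial amenable lamps the rank of the free group is forgotten \cite[Theorems 1.3 and 1.4]{TW24}.

\item Does Theorem \ref{thm:main} hold for every non-amenable finitely generated linear group $B$? Does it hold for every infinite group $B$ with a non-zero $\ell^2$-Betti number?

\item Can the groups in Theorem \ref{thm:counter} be chosen finitely presented?
\end{enumerate}

\subsection{Remarks on the proof}

The proof of Theorem \ref{thm:main} has three parts. First we use the bounded cohomology method of \cite{MS06} to attach to almost every point of a coupling a map which sends each copy of each $B_a$ to a copy of $C$. Second we show that $C$ is $\approx$-equivalent to the product of the groups sent to it. Third, a mass transport argument counts these groups.

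The second part is the main difficulty. Nothing is assumed about $C$, and the cocycle of the coupling can spread a single copy of $C$ over infinitely many lamps on the other side. This produces a hyperfinite kernel which has to be split off as a direct factor. We do that in \S\ref{sec:split} by a Dye-type tiling construction, in which the tiles are numbered by random greedy matchings.

Theorem \ref{thm:counter} starts from a group $B\cong B\times B$. Each lamp can be cut into a random finite number of copies of $B$. If this number has infinite mean, then the copies can be redistributed so that every site receives infinitely many.

\section{Preliminaries}

\subsection{Notation}

Groups are countable, except for explicitly written infinite direct products. Measure spaces are standard, sets and maps are measurable, and null sets are ignored. We abbreviate probability-measure-preserving to pmp. For a group $Q$, let $\Prob(Q)\subset\ell^1Q$ be the set of probability measures on $Q$, with the left translation action. The full group of an equivalence relation $\cR$ is denoted by $[\cR]$. We use the following standard fact.

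\begin{lem}\label{lem:exhaust}
Let a group $G$ act on a $\sigma$-finite measure space, preserving the measure $\mu$ and a $\sigma$-algebra $\mathcal B$. Suppose $U,V\in\mathcal B$ have finite measure and $\mu(U\cap E)=\mu(V\cap E)$ for every $G$-invariant $E\in\mathcal B$. Then there is a bijection $U\to V$ given piecewise by elements of $G$.
\end{lem}

\begin{proof}
Enumerate $G$, and use each element in turn to match as much of what remains of $U$ as possible with what remains of $V$. The final remainders $U',V'\in\mathcal B$ still satisfy the hypothesis, and $GU'\cap V'=\emptyset$. Taking $E=GU'$ shows that $U'$ is null. So $V'$ is null too.
\end{proof}

\subsection{Couplings}

We refer to \cite{Fur99} for the basic theory. Measure equivalence is an equivalence relation, it is compatible with finite direct products, and a group is ME to its finite-index subgroups. By \cite{OW80}, $G\times A\approx G$ for every amenable group $A$.

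Almost every $G\times H$-ergodic component of a coupling is a coupling. So is every invariant subset of positive measure, and so is the product of a coupling with a pmp action of $G\times H$. If $K$ is a subgroup of $G$ or of $H$, we measure subsets of $\Si/K$ by identifying it with a fundamental domain.

Suppose a measure-preserving equivalence relation $\mathcal S$ has two finite-measure subsets $U,V$, each meeting every class. If the restrictions of $\mathcal S$ to $U$ and $V$ are the orbit relations of free actions of $G$ and $H$, then $\mathcal S\cap(U\times V)$ is a coupling of $G$ and $H$.

Gaboriau \cite{Gab02} proved that if $\G$ and $\La$ have a coupling of index $t$, then $\beta_i^{(2)}(\G)=t\beta_i^{(2)}(\La)$ for all $i$. So every coupling of $\F_n$ and $\F_m$ has index $(n-1)/(m-1)$.

\subsection{Bounded cohomology}

Let $\Si$ be a coupling of $G$ and $H$, and let $Q$ be a quotient of $H$. Let $\cH(\Si,Q)$ be the Hilbert space of $H$-equivariant maps $\xi:\Si\to\ell^2Q$ with $\int_{\Si/H}\|\xi\|^2\,d\mu<\infty$. The group $G$ acts on it unitarily by $(g\xi)(\om)=\xi(g^{-1}\om)$.

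Groups in $\Creg$ are non-amenable. Apart from this, we need four facts, in which all representations are unitary and separable. The first three are in \cite{BM02}, \cite[\S12]{Mon01} and \cite[\S3]{MS06}. The fourth is a case of \cite[Theorem 4.4]{MS06}.
\begin{enumerate}
\item[(B1)] If neither $K_1$ nor $K_2$ has a non-zero invariant vector in a representation $\pi$ of $K_1\times K_2$, then $\Hb(K_1\times K_2,\pi)=0$.
\item[(B2)] If $N$ is normal in $G$, then $\Hb(G/N,\pi^N)\to\Hb(G,\pi)$ is injective. It is bijective if $\Hb(N,\pi)=0$.
\item[(B3)] For a countable direct sum, $\Hb(G,\bigoplus_n\pi_n)=0$ if and only if $\Hb(G,\pi_n)=0$ for all $n$.
\item[(B4)] $\Hb(H,\ell^2Q)$ injects into $\Hb(G,\cH(\Si,Q))$.
\end{enumerate}

\section{General results regarding couplings}

This section studies the part of a coupling on which a subgroup of $G$ is invisible in a quotient of $H$. The definition is a variant of Sako's notion of measurable embedding \cite{Sak09}.

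\begin{defn}\label{defn:locus}
Suppose $G$ and $H$ have commuting measure-preserving actions on a $\sigma$-finite space $\Si$. Let $K\le G$ and let $Q$ be a quotient of $H$. Then $\Si(K,Q)$ is the largest $K\times H$-invariant set $E\subset\Si$ which admits a $K$-invariant, $H$-equivariant map $f:E\to\Prob(Q)$. We use the same notation with the roles of $G$ and $H$ exchanged.
\end{defn}

A largest set exists because the property passes to countable unions. The set $\Si(K,Q)$ shrinks as $K$ grows, and it is invariant under the normalizer of $K$ in $G$. If $E$ is $G\times H$-invariant then $E(K,Q)=E\cap\Si(K,Q)$.

When $\Si$ is a coupling, $\Si(K,Q)$ is the largest set of the form $\{\xi\ne0\}$ with $\xi\in\cH(\Si,Q)$ a $K$-invariant vector. To see this, use $\xi=\sqrt f$ in one direction and $f=|\xi|^2/\|\xi\|^2$, taken pointwise, in the other.

\subsection{Elementary properties}

In this subsection, $\Si$ is a coupling of $G$ and $H$, and $Q$ is a quotient of $H$.

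\begin{lem}\label{lem:point}
Suppose $\Si(K,Q)=\Si$. Let $Z$ be a free pmp $Q$-space, on which $H$ acts through $Q$ and $G$ acts trivially. Then there is a $K$-invariant, $H$-equivariant map $\psi:\Si\times Z\to Q$.
\end{lem}

\begin{proof}
Let $f$ be as in Definition \ref{defn:locus}, and fix a Borel linear order on $Z$. Among the finitely many $q\in Q$ at which $f(\om)$ is maximal, let $\psi(\om,z)$ be the one for which $q^{-1}z$ is least.
\end{proof}

\begin{lem}\label{lem:join}
If $K_1,K_2\le G$ commute, then $\Si(K_1K_2,Q)=\Si(K_1,Q)\cap\Si(K_2,Q)$.
\end{lem}

\begin{proof}
The left side is contained in the right side, and the difference $E$ is $K_1K_2\times H$-invariant. Suppose $E$ has positive measure. For $i=1,2$, choose a non-negative $K_i$-invariant vector $\xi_i$ with $\{\xi_i\ne0\}=E$. After composing $\xi_2$ with a right translation of $Q$, we may assume $\langle\xi_1,\xi_2\rangle>0$. The projection of $\xi_1$ onto the $K_2$-invariant vectors is then non-zero, $K_1K_2$-invariant and supported on $E$. This contradicts the definition of $E$.
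\end{proof}

\begin{lem}\label{lem:amenable}
Let $K_1\le K_2\le\cdots$ be normal subgroups of $G$ with union $K$. If $G/K$ is amenable and $\bigcap_n\Si(K_n,Q)$ has positive measure, then $Q$ is amenable.
\end{lem}

\begin{proof}
The intersection is $G\times H$-invariant, so we may assume it equals $\Si$. Let $f_n:\Si\to\Prob(Q)$ be $K_n$-invariant and $H$-equivariant.

Let $S\subset G$ be finite and $\eps>0$. Choose a finite set $\Phi\subset G$ which maps bijectively onto a set $\bar\Phi\subset G/K$ with $|\bar\Phi s\triangle\bar\Phi|\le\eps|\bar\Phi|$ for all $s\in S$. Choose $n$ so large that $\Phi S\Phi^{-1}\cap K\subset K_n$. Then
$$f(\om)=|\Phi|^{-1}\sum_{g\in\Phi}f_n(g\om)$$
is $H$-equivariant, and $\|f(s\om)-f(\om)\|_1\le\eps$ for $s\in S$.

Let $Y$ be a fundamental domain for $G$, and let $\nu\in\Prob(Q)$ be the average of $f$ over $Y$. For $h\in H$, the measure $h\nu$ is the average of $f$ over $hY$. Since $hY$ is also a fundamental domain for $G$, there is a partition $Y=\bigsqcup_{g\in G}Y_g$, depending only on $h$, with $hY=\bigsqcup_g gY_g$. Therefore
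$$\|h\nu-\nu\|_1\le\eps+2\sum_{g\notin S}\mu(Y_g)/\mu(Y).$$
The right side tends to $0$ as $S$ increases to $G$ and $\eps\to0$. So $Q$ satisfies Reiter's condition.
\end{proof}

\subsection{Negatively curved quotients}

The next lemma adapts an argument of Monod and Shalom \cite{MS06}.

\begin{lem}\label{lem:dichotomy}
Let $\Si$ be a coupling of $G$ and $H$, and let $Q\in\Creg$ be a quotient of $H$. If $N=K_1\times K_2$ is a normal subgroup of $G$, then $\Si=\Si(K_1,Q)\cup\Si(K_2,Q)$.
\end{lem}

\begin{proof}
For an $N\times H$-invariant set $E$, let $\cH_E\subset\cH(\Si,Q)$ be the $N$-invariant subspace of vectors supported on $E$. By (B3), there is a largest $N\times H$-invariant set $Z\subset\Si\setminus\Si(N,Q)$ with $\Hb(N,\cH_Z)=0$. Because $N$ is normal, $Z$ is $G$-invariant. Since $\cH_Z$ has no non-zero $N$-invariant vector, (B2) gives $\Hb(G,\cH_Z)=0$.

If $Z$ had positive measure, it would be a coupling. Then (B2) and (B4) would give injections
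$$0\ne\Hb(Q,\ell^2Q)\hookrightarrow\Hb(H,\ell^2Q)\hookrightarrow\Hb(G,\cH_Z).$$
So $Z$ is null. By (B1), the complement of $\Si(K_1,Q)\cup\Si(K_2,Q)$ is contained in $Z$.
\end{proof}

\begin{lem}\label{lem:lamps}
Let $G=B\wr\G$, where $B$ is arbitrary and $\G$ is non-amenable, and let $N=\bigoplus_\G B$. If $\Si$ is a coupling of $G$ and $H$, and $Q\in\Creg$ is a quotient of $H$, then $\Si(N,Q)=\Si$.
\end{lem}

\begin{proof}
Suppose not. After removing the invariant set $\Si(N,Q)$, we may assume it is null. For $E\subset\G$, let $\Si_E=\Si(\bigoplus_{\G\setminus E}B,Q)$. Lemmas \ref{lem:join} and \ref{lem:dichotomy} show that $\Si_{\G\setminus E}=\Si\setminus\Si_E$. Since $\G\setminus(E\cap F)$ is the disjoint union of $\G\setminus E$ and $E\setminus F$, Lemma \ref{lem:join} also gives $\Si_{E\cap F}=\Si_E\cap\Si_F$. Finally, $\gamma\Si_E=\Si_{\gamma E}$ for $\gamma\in\G$. Hence
$$E\mapsto\mu(\Si_E/H)/\mu(\Si/H)$$
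is an invariant finitely additive probability measure on the subsets of $\G$, a contradiction.
\end{proof}

\section{A general construction of orbit-equivalences}\label{sec:split}

Throughout this section, $\cR$ is a countable pmp equivalence relation on $(X,\mu)$, and $\rho:\cR\to P$ is a cocycle into a group $P$. So $\rho(z,y)\rho(y,x)=\rho(z,x)$. Let $\cK=\rho^{-1}(e)$ be its kernel.

\begin{defn}
An element $\phi\in[\cR]$ is {\bf homogeneous} if $\rho(\phi x,x)$ is constant. The homogeneous elements form a group, and they permute the $\cK$-classes.

Let $\theta$ be a map from $X$ to a standard Borel space. A {\bf tile} of $\theta$ is a non-empty intersection of a $\cK$-class with a fiber of $\theta$. We call $\theta$ a {\bf labeling} if its tiles are finite, and a {\bf uniform labeling} if moreover they all have the same size. For $\phi\in[\cR]$, let
$$\df(\theta,\phi)=\mu(\{x:\ \theta(\phi x)\ne\theta(x)\}).$$
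\end{defn}

\begin{prop}\label{prop:split}
Suppose that
\begin{enumerate}
\item[(i)] for each $p\in P$ there is $\phi_p\in[\cR]$ with $\rho(\phi_px,x)=p$ for all $x$,
\item[(ii)] all $\cK$-classes are infinite,
\item[(iii)] there are labelings $\zeta_1,\zeta_2,\ldots$ such that for every $(x,y)\in\cR$, we have $\zeta_j(x)=\zeta_j(y)$ for all sufficiently large $j$.
\end{enumerate}
Then there are positive integers $L_1,L_2,\ldots$ with the following property. Let $\cT$ be the orbit relation of the translation action of $A=\bigoplus_n\Z/L_n$ on $Y=\prod_n\Z/L_n$. Then $\cR\times\cT$ is the orbit relation of a free action of $P\times A$ on $X\times Y$.
\end{prop}

The plan is to build nested uniform tilings of $\cK$ and to give each point an almost invariant address in its tile. This is in the tradition of \cite{Dye59,JS87}. We equip $X\times\Z/L$ with the product of $\cR$ and the full relation on $\Z/L$, and with the cocycle $\rho$ of the first coordinates. Conditions (i)--(iii) pass to this product.

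\begin{lem}\label{lem:nest}
Assume (ii) and (iii). Let $\theta$ be a uniform labeling, let $S$ be a finite set of homogeneous elements, and let $\eps>0$. Then there are $L\ge1$ and a uniform labeling $\theta'$ of $X\times\Z/L$ such that
\begin{itemize}
\item each $\theta'$-tile is the union of exactly $L$ sets $T\times\{l\}$, where $T$ is a $\theta$-tile and $l\in\Z/L$,
\item $\df(\theta',\phi\times\mathrm{id})\le\eps$ for all $\phi\in S$.
\end{itemize}
\end{lem}

\begin{proof}
Call the sets $T\times\{l\}$ {\bf cells}. Let $\sigma:X\to X$ select one point from each $\theta$-tile. The maps $\zeta_j\circ\sigma$ also satisfy (iii), so we may assume that every $\zeta_j$-tile is a union of $\theta$-tiles. Let $s_j(x)$ be the number of $\theta$-tiles in the $\zeta_j$-tile of $x$.

\medskip
\noindent{\bf Claim}. If $\phi$ is homogeneous, then $s_j(\phi x)/s_j(x)\to1$ in measure.

\begin{proof}
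Let $b_j(x)$ be the proportion of points $y$ in the $\zeta_j$-tile of $x$ with $\zeta_j(\phi y)\ne\zeta_j(y)$. Then $\int b_j\,d\mu=\df(\zeta_j,\phi)\to0$. If $\zeta_j(\phi x)=\zeta_j(x)$, then $\phi$ maps all the other points of this tile into the tile of $\phi x$. So $s_j(\phi x)\ge(1-b_j(x))s_j(x)$ for such $x$. The same estimate for $\phi^{-1}$ finishes the proof.
\end{proof}

Let $\delta=\eps/6$. For $v\in[0,\delta)$, let $r(x)=\lceil\exp u\rceil$, where $u$ is the largest element of $v+\delta\Z$ with $u\le\log s_j(x)$. Then $r$ is constant on $\zeta_j$-tiles, and
$$r\le s_j<\exp(\delta)\,r.$$
If $v$ is chosen uniformly, then $r(\phi x)\ne r(x)$ with probability at most $\delta^{-1}|\log(s_j(\phi x)/s_j(x))|$. By the Claim, we can fix $j$ and $v$ so that $\df(\zeta_j,\phi)\le\delta$ and $\df(r,\phi)\le\delta$ for all $\phi\in S$. Choose $L$ so that $r(x)$ divides $L$ for all $x$ outside a set of measure at most $\delta$.

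When $r(x)$ divides $L$, give $(x,l)$ the provisional label
$$\big(\zeta_j(x),\ r(x),\ l\bmod r(x)\big).$$
Its tile consists of $s_j(x)L/r(x)$ cells, and this number lies in $[L,\exp(\delta)L)$. In each such tile, choose $L$ cells and let them keep their label.

The union $W$ of all remaining cells has measure at most $2\delta$. By (ii) and recurrence, every kernel class which meets $W$ meets it in infinitely many cells. So these cells can be partitioned measurably into groups of $L$, each contained in one kernel class \cite[Proposition 7.4]{KM04}. Give each group a new label of its own. This defines $\theta'$, and $\df(\theta',\phi\times\mathrm{id})\le\delta+\delta+2(2\delta)=\eps$ for $\phi\in S$.
\end{proof}

To number the cells of a tile, we need bijections which change little when their domain changes little. We obtain them by running one greedy algorithm on all domains with shared randomness. The idea of sharing randomness in this way comes from computer science; compare \cite{Bro97,BKPTW22}.

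\begin{lem}\label{lem:greedy}
Let $D$ be a finite set and $L\ge1$. There is a random family of bijections $\pi_V:V\to\Z/L$, indexed by the $L$-element sets $V\subset D$, such that for all $V,V'$,
$$\mathbb E\,\big|\{d\in V\cap V':\ \pi_V(d)\ne\pi_{V'}(d)\}\big|\le2\sqrt{L\,|V\triangle V'|}.$$
\end{lem}

\begin{proof}
Place independent Poisson clocks of rate $1/L$ on the pairs in $D\times\Z/L$. For each $V$, run the following process. When the clock at $(d,l)$ rings, set $\pi_V(d)=l$ provided $d\in V$ and both $d$ and $l$ are still unmatched in this process. Almost surely, the result is a bijection.

Fix $V\ne V'$ and let $k=|V\triangle V'|$. Let $U\subset V\sqcup\Z/L$ and $U'\subset V'\sqcup\Z/L$ be the current sets of unmatched elements in the two processes. Call a ring {\bf discordant} if it creates a match in exactly one process. Other rings do not change $U\triangle U'$. At a discordant ring, at least one of $d,l$ leaves $U\triangle U'$, and at most one enters it. So $|U\triangle U'|\le k$ at all times.

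Each element of $U\triangle U'$ belongs to at most $L$ pairs whose ring would be discordant, and every such pair contains an element of $U\triangle U'$. Hence the expected number of discordant rings up to time $s$ is at most $ks$.

Let $y(s)$ be the expected number of elements of $V$ which are unmatched in the $V$-process at time $s$. When there are $i$ of them, matches occur at rate $i^2/L$. By Jensen's inequality $y'\le-y^2/L$, so $y(s)\le L/s$.

If $\pi_V(d)\ne\pi_{V'}(d)$, then in the $V$-process $d$ is either unmatched at time $s$ or was matched by a discordant ring before then. So the expectation is at most $ks+L/s$. Take $s=\sqrt{L/k}$.
\end{proof}

\begin{lem}\label{lem:address}
Let $\theta,\theta'$ be uniform labelings of $X$ such that each $\theta'$-tile is the union of $L$ $\theta$-tiles. Let $S$ be a finite set of homogeneous elements and $0<\eps\le1$. Suppose $\df(\theta,\phi)\le\eps$ and $\df(\theta',\phi)\le\eps$ for all $\phi\in S$. Then there is a map $a:X\to\Z/L$ such that
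\begin{itemize}
\item $a$ is constant on $\theta$-tiles and takes distinct values on the $\theta$-tiles in each $\theta'$-tile,
\item $\df(a,\phi)\le10|S|\sqrt\eps$ for all $\phi\in S$.
\end{itemize}
\end{lem}

\begin{proof}
The $\theta$-tiles in a given $\theta'$-tile have distinct $\theta$-labels. So by partitioning the range of $\theta$ finely enough, we obtain a function $\eta$ of $\theta$, with finite range $D$, which takes $L$ distinct values on the $\theta'$-tile of $x$ for all $x$ outside a set of measure at most $\eps$. Call these points and their $\theta'$-tiles good.

Take the family from Lemma \ref{lem:greedy}. If $x$ lies in a good tile $T$, let $a(x)=\pi_{\eta(T)}(\eta(x))$. On the other tiles, define $a$ in any way that satisfies the first condition.

Fix $\phi\in S$. Let $X_\phi$ be the set of $x$ such that $x$ and $\phi x$ are good and have the same $\theta$-label and the same $\theta'$-label. Then $\mu(X\setminus X_\phi)\le4\eps$. For a $\theta'$-tile $T$, let $b=|T\setminus X_\phi|/|T|$.

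Suppose $b<1$. Then $\phi$ maps $T\cap X_\phi$ into a single good tile $T'$, preserving $\eta$. Each value in $\eta(T)$ is taken by exactly $|T|/L$ points of $T$, so $|\eta(T)\triangle\eta(T')|\le2bL$. By Lemma \ref{lem:greedy}, the expected proportion of points $x\in T$ with $a(\phi x)\ne a(x)$ is at most $b+2\sqrt{2b}$. This bound is trivially true when $b=1$. Integrating and using concavity gives
$$\mathbb E\,\df(a,\phi)\le4\eps+2\sqrt{8\eps}\le10\sqrt\eps.$$
So some realization of the family satisfies $\sum_{\phi\in S}\df(a,\phi)\le10|S|\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Choose a sequence of homogeneous elements which generates $\cR$. For example, take the $\phi_p$ together with countably many elements of $[\cK]$ which generate $\cK$.

We inductively define $L_n$ and a uniform labeling $\theta_n$ of $X_n=X\times\prod_{i\le n}\Z/L_i$. Let $\theta_0$ be the identity map of $X_0=X$, whose tiles are points. For $n\ge1$, let $S_n$ consist of the first $n$ chosen elements together with the translations by $1$ in the coordinates $\Z/L_i$, $i<n$. These are homogeneous on $X_{n-1}$. Obtain $L_n$ and $\theta_n$ by applying Lemma \ref{lem:nest} to $\theta_{n-1}$ and $S_n$ with $\eps=4^{-n}$.

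From now on we work with $\cR\times\cT$ on $X\times Y$. The kernel of $\rho$ is now $\cK\times\cT$. Extend the elements of $S_n$ by the identity on the later coordinates. Extend $\theta_n$ by including all coordinates of index greater than $n$ in the label. This changes neither the sizes of the tiles nor the defects. Each $\theta_{n+1}$-tile is the union of $L_{n+1}$ $\theta_n$-tiles.

Put $S_0=\emptyset$. For $n\ge0$, apply Lemma \ref{lem:address} to $\theta_n$, $\theta_{n+1}$ and $S_n$. We obtain $a_{n+1}:X\times Y\to\Z/L_{n+1}$ with $\df(a_{n+1},\phi)\le20n2^{-n}$ for $\phi\in S_n$.

The sets $S_n$ increase, and their union generates $\cR\times\cT$. By the Borel--Cantelli Lemma, any two equivalent points $x,y\in X\times Y$ satisfy
$$\theta_n(x)=\theta_n(y)\quad\textrm{and}\quad a_n(x)=a_n(y)\quad\textrm{for all sufficiently large }n.$$
So $a=(a_n)_{n\ge1}:X\times Y\to Y$ maps each class into a coset of $A$, and the kernel class of $x$ is the increasing union of its $\theta_n$-tiles. By construction, $a$ maps the $\theta_n$-tile of $x$ bijectively onto $a(x)+\bigoplus_{i\le n}\Z/L_i$. Hence it maps the kernel class of $x$ bijectively onto $a(x)+A$.

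For $(p,b)\in P\times A$, define $(p,b)\cdot x$ to be the point $y$ equivalent to $x$ with
$$\rho(y,x)=p,\qquad a(y)=a(x)+b.$$
There is exactly one such point, because the first equation says that $y$ is in the kernel class of $\phi_px$. This defines a free action whose orbits are the classes of $\cR\times\cT$.
\end{proof}

\section{From direct sums to their summands}

We now show that a coupling of two direct sums identifies individual summands, even though the summands on one side are arbitrary.

\begin{prop}\label{prop:match}
Let $\Si$ be a coupling of $N=\bigoplus_{i\in I}B_i$ and $M=\bigoplus_{j\in J}C_j$. Suppose each $B_i$ is either finite or in $\Creg$, and let $I_0=\{i:B_i\in\Creg\}$. Let $M_j=\bigoplus_{j'\ne j}C_{j'}$.
\begin{enumerate}
\item For each $i\in I_0$, the sets $\Si(M_j,B_i)$, $j\in J$, partition $\Si$. So we may define $\beta_\om:I_0\to J$ by
$$\beta_\om(i)=j\iff\om\in\Si(M_j,B_i).$$
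\item Let $j\in J$ and let $F\subset I_0$ be finite. If $\{\om:\beta_\om^{-1}(j)=F\}$ has positive measure, then $C_j\approx\bigoplus_{i\in F}B_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i\in I_0$. If $j\ne j'$ then $C_j\le M_{j'}$. So Lemma \ref{lem:join} gives
$$\Si(M_j,B_i)\cap\Si(M_{j'},B_i)\subset\Si(M,B_i),$$
which is null by Lemma \ref{lem:amenable}. By Lemma \ref{lem:dichotomy}, the complement of $\bigcup_j\Si(M_j,B_i)$ is contained in $\Si(C_j,B_i)$ for every $j$. By Lemma \ref{lem:join}, it is contained in $\Si(K,B_i)$ for every finite subsum $K$ of $M$. So it is null by Lemma \ref{lem:amenable}. This proves (1).

For (2), write
$$P=\bigoplus_{i\in F}B_i,\qquad N'=\bigoplus_{i\notin F}B_i,\qquad C=C_j.$$
The set in (2) is $N\times M$-invariant, so we may assume it equals $\Si$. Then $\Si=\Si(M_j,B_i)$ for $i\in F$. Also $\Si=\Si(C,B_i)$ for $i\notin F$: this follows from Lemma \ref{lem:dichotomy} if $i\in I_0$, and from the existence of the uniform measure if $B_i$ is finite.

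Multiply $\Si$ by a free pmp $B_i$-space for each $i$, and by a free pmp $M$-space. Then $M$ acts freely on $\Si/N$. By Lemma \ref{lem:point}, there are $N$-equivariant maps $\psi_i:\Si\to B_i$ such that
$$\psi_i \textrm{ is $M_j$-invariant for } i\in F,\qquad \psi_i \textrm{ is $C$-invariant for } i\notin F.$$

Let $\Delta=\bigoplus_\N\Z/2$ act by translation on $\Omega=\{0,1\}^\N$ with Haar measure. Let
$$W=(\Si/N')\times\Omega,$$
with its natural measure $\lambda$ and its action of $P\times M\times\Delta$. The maps $\psi_i$ with $i\in F$ descend to $W$. The set $U\subset W$ on which they all equal $e$ is an $M_j\times\Delta$-invariant fundamental domain for $P$. It has measure $\mu(\Si/N)<\infty$. The group $C\times\Delta$ acts freely on $W/P$, so $P\times C\times\Delta$ acts freely on $W$.

\medskip
\noindent{\bf Claim 1}. There is a set $X\subset W$ of finite measure which meets every $C\times\Delta$-orbit and has the following property. For each $p\in P$, there is a bijection $pX\to X$ given piecewise by elements of $C\times\Delta$.

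\begin{proof}
Let $\cI$ be the $\sigma$-algebra of $M\times\Delta$-invariant subsets of $W$. Since $\Delta$ is ergodic on $\Omega$, each $E\in\cI$ corresponds to an $N'\times M$-invariant set $\tilde E\subset\Si$. Let $\nu(E)=\mu(\tilde E/M)$. This is a finite $P$-invariant measure on $\cI$ with the same null sets as $\lambda$.

For $p\in P$, let $w_p\in L^1(\cI,\nu)$ be the density of the measure $E\mapsto\lambda(E\cap pU)$. The function $\sum_pw_p$, with values in $[0,\infty]$, is the density of $\lambda$ on $\cI$. So it is positive and $P$-invariant. Therefore $w=\min(1,\sum_pw_p)$ is positive, $P$-invariant and $\nu$-integrable. Going through $P$ one element at a time, choose $\cI$-measurable functions $0\le h_p\le1$ with $\sum_ph_pw_p=w$.

Identify $\Omega$ with $[0,1]$ by binary expansion. Let $X$ be the set whose intersection with each $pU$ consists of the points where the $\Omega$-coordinate is less than $h_p$. Then $X$ is $M_j$-invariant, and
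$$\lambda(X\cap E)=\int_Ew\,d\nu\qquad\textrm{for all }E\in\cI.$$
So $X$ has finite measure. Its $C\times\Delta$-saturation is in $\cI$, and it is conull because $w>0$. Since $w$ and $\nu$ are $P$-invariant, $\lambda(pX\cap E)=\lambda(X\cap E)$ for all $E\in\cI$. Now apply Lemma \ref{lem:exhaust} to $C\times\Delta$ and the $\sigma$-algebra of $M_j$-invariant sets.
\end{proof}

Let $\cR$ be the restriction to $X$ of the orbit relation of $P\times C\times\Delta$, and normalize the measure on $X$. Let $\rho:\cR\to P$ record the $P$-coordinate of the group element relating two points. Its kernel $\cK$ is the restriction of the orbit relation of $C\times\Delta$.

\medskip
\noindent{\bf Claim 2}. $\cR$ and $\rho$ satisfy the hypotheses of Proposition \ref{prop:split}.

\begin{proof}
Condition (i) follows from Claim 1. Condition (ii) holds because $\Delta$-orbits return infinitely often to any positive measure subset of $\Omega$.

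For (iii), choose finite sets $I_1\subset I_2\subset\cdots$ with union $I\setminus F$. Let $N_n=\bigoplus_{i\in I_n}B_i$, and let $\Delta_n\le\Delta$ be the sum of the first $n$ coordinates. A fundamental domain for $N$ gives a $P$-equivariant section $v\mapsto\hat v$ of $\Si\to\Si/N'$. For $(v,y)\in W$, let
$$\zeta_n(v,y)=\Big(\big(\psi_i(\hat v)\big)_{i\notin F\cup I_n},\ (y_l)_{l>n}\Big).$$
This map is $P$-invariant, because $P$ acts trivially on $B_i$ for $i\notin F$.

Let $(c,d)\in C\times\Delta$. There is a unique $g=(g_i)\in N'$ with $\widehat{cv}=gc\hat v$. For $i\notin F$, the $C$-invariance of $\psi_i$ gives $\psi_i(\widehat{cv})=g_i\psi_i(\hat v)$. Therefore
\begin{equation}\label{eqn:zeta}
\zeta_n(cv,dy)=\zeta_n(v,y)\iff g\in N_n\textrm{ and }d\in\Delta_n.
\end{equation}
In particular, $\cR$-equivalent points have the same label for all large $n$.

It remains to show that the tiles are finite. The set $\{\psi_i=e\textrm{ for all }i\in I_n\}$ is a $C$-invariant fundamental domain for $N_n$ in $\Si$, and $C$ has a fundamental domain in it. So the orbit relation of $N_n\times C\times\Delta_n$ on $\Si\times\Omega$ is smooth. By (\ref{eqn:zeta}), the partition of $X$ into $\zeta_n$-tiles is the pullback of this relation under $(v,y)\mapsto(\hat v,y)$. Thus it is a smooth relation preserving a finite measure, and so its classes are finite.
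\end{proof}

Let $A$ and $Y$ be given by Proposition \ref{prop:split}. Consider the orbit relation of $P\times C\times\Delta\times A$ on $W\times Y$. The sets $X\times Y$ and $U\times Y$ have finite measure and meet every class. The restriction to the first is the orbit relation of a free action of $P\times A$. The restriction to the second is the orbit relation of the free action of $C\times\Delta\times A$ on $(W/P)\times Y$. So these two groups are ME. Since $A$ and $\Delta$ are amenable, $P\approx C$.
\end{proof}

\begin{defn}
Let $B=B_1\times\cdots\times B_k$, where $k\ge0$ and each $B_a\in\Creg$. For a $\approx$-class $\kappa$, the {\bf multiplicity} $d_B(\kappa)$ is the number of indices $a$ with $B_a\in\kappa$.
\end{defn}

The next lemma is a version of the prime factorization theorem of \cite{MS06}. It shows in particular that $d_B$ does not depend on the decomposition.

\begin{lem}\label{lem:mult}
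Let $B=B_1\times\cdots\times B_k$ and $B'=B'_1\times\cdots\times B'_l$ be products of groups in $\Creg$. Then $B\approx B'$ if and only if $d_B=d_{B'}$.
\end{lem}

\begin{proof}
If $d_B=d_{B'}$ then $B\approx B'$, because $\approx$ is compatible with finite products. Conversely, suppose $B\approx B'$. Then $B\times\bigoplus_\N\Z/2$ and $B'\times\Z$ have a coupling. In Proposition \ref{prop:match} there are only finitely many possibilities for $\beta_\om$, so one of them, say $\beta$, occurs with positive measure. Then $B'_b\approx\prod_{\beta(a)=b}B_a$ for $1\le b\le l$. None of these products is empty, since $B'_b$ is non-amenable. So $k\ge l$. By symmetry $k=l$, and each product has exactly one term.
\end{proof}

\section{Proof of the main theorem}

We apply Proposition \ref{prop:match} to the two groups of lamp configurations, and then count summands by mass transport.

\begin{prop}\label{prop:rigid}
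Let $\G,\La\in\Creg$. Let $B=B_1\times\cdots\times B_k$ with each $B_a\in\Creg$, and let $C$ be any group. Suppose $B\wr\G$ and $C\wr\La$ are ME. Then there are a finite product $C'$ of groups in $\Creg$ and a coupling of $\G$ and $\La$, of index $t$, such that
$$C\approx C'\qquad\textrm{and}\qquad d_B=t\,d_{C'}.$$
\end{prop}

\begin{proof}
Let $\Si$ be a coupling of $G=B\wr\G$ and $H=C\wr\La$. Let $N=\bigoplus_\G B$ and $M=\bigoplus_\La C$. By Lemma \ref{lem:lamps}, $\Si(N,\La)=\Si=\Si(M,\G)$. By Lemma \ref{lem:point}, we may assume there are an $N$-invariant $H$-equivariant map $\psi:\Si\to\La$ and an $M$-invariant $G$-equivariant map $\psi':\Si\to\G$. Both maps are $N\times M$-invariant. After passing to an ergodic component, we may also assume $\Si$ is ergodic.

\medskip
\noindent{\bf Claim}. $\Si$ is a countable union of $N\times M$-invariant sets, each of which is a coupling of $N$ and $M$. Moreover, the space $\bar\Si$ of $N\times M$-ergodic components carries a measure $\bar\mu$, in the quotient measure class, which makes it a coupling of $\G$ and $\La$.

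\begin{proof}
For an $N\times M$-invariant set $E$, let $\bar\mu(E)=\mu(E/M)$ and $\bar\mu'(E)=\mu(E/N)$. These are $\G\times\La$-invariant measures on $\bar\Si$ with the same null sets. The sets $\{\psi=e\}$ and $\{\psi'=e\}$ are fundamental domains in $\bar\Si$ for $\La$ and $\G$ respectively, and
$$\bar\mu(\{\psi=e\})=\mu(\Si/H)<\infty,\qquad\bar\mu'(\{\psi'=e\})=\mu(\Si/G)<\infty.$$
So both measures are finite on each fiber of $(\psi,\psi')$. The non-null fibers are therefore couplings of $N$ and $M$. The derivative $d\bar\mu/d\bar\mu'$ is invariant, so it is constant by ergodicity. Hence $\{\psi'=e\}$ also has finite $\bar\mu$-measure.
\end{proof}

Let $t=\bar\mu(\bar\Si/\G)/\bar\mu(\bar\Si/\La)$. Index the summands of $N$ by $I=\G\times\{1,\ldots,k\}$, so that $B_{(\gamma,a)}$ is the copy of $B_a$ at $\gamma$. Index the summands of $M$ by $J=\La$.

Consider the sets $\Si(M_j,B_i)$ of Definition \ref{defn:locus} for the actions of $N$ and $M$ on $\Si$. By the Claim and Proposition \ref{prop:match}, they define maps $\beta_\om:I\to\La$, which depend only on the image of $\om$ in $\bar\Si$. Conjugation by $\G$ and $\La$ permutes the summands, so
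$$\beta_{\gamma\lambda\om}(\gamma i)=\lambda\beta_\om(i)\qquad\textrm{for all }\gamma\in\G,\ \lambda\in\La,\ i\in I.$$
It follows that $D_a=\{\om\in\bar\Si:\beta_\om(e,a)=e\}$ is a fundamental domain for $\La$. Let
$$n_a(\om)=|\{\gamma\in\G:\beta_\om(\gamma,a)=e\}|=|\{\gamma\in\G:\gamma^{-1}\om\in D_a\}|.$$
This function is $\G$-invariant, and
$$\int_{\bar\Si/\G}n_a\,d\bar\mu=\bar\mu(D_a)=\bar\mu(\bar\Si/\La).$$
So the average of $n_a$ over $\bar\Si/\G$ is $1/t$. In particular, $\beta_\om^{-1}(e)$ is finite almost everywhere.

Since $I$ has only countably many finite subsets, Proposition \ref{prop:match} now gives
$$C\approx B_1^{n_1(\om)}\times\cdots\times B_k^{n_k(\om)}$$
for almost every $\om$. Let $C'$ be one of these products. By Lemma \ref{lem:mult},
$$d_{C'}(\kappa)=\sum_{a:\,B_a\in\kappa}n_a(\om)$$
for every $\kappa$ and almost every $\om$. Averaging over $\bar\Si/\G$ gives $d_{C'}(\kappa)=d_B(\kappa)/t$.
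\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $B\wr\F_n$ and $C\wr\F_m$ are ME. Let $C'$ and $t$ be as in Proposition \ref{prop:rigid}. By Gaboriau's theorem, $t=(n-1)/(m-1)$. So $(m-1)d_B=(n-1)d_{C'}$. Lemma \ref{lem:mult} gives $B^{m-1}\approx C^{n-1}$, and it gives $B\approx C$ when $n=m$.

The converse in (1) is (\ref{eqn:TW}). For the converse in (2), let $r=(n-1)(m-1)+1$. A subgroup of index $m-1$ in $\F_n$ is free of rank $r$, and its preimage in $B\wr\F_n$ is isomorphic to $B^{m-1}\wr\F_r$. Likewise, $C\wr\F_m$ has a finite-index subgroup isomorphic to $C^{n-1}\wr\F_r$. If $B^{m-1}\approx C^{n-1}$, then $C$ is non-trivial and these two subgroups are ME by (\ref{eqn:TW}).
\end{proof}

\section{Construction of the counterexample}

For a group $B$, write $B_\infty=\bigoplus_\N B$. We first compare $B$ with $B_\infty$, and then replace $B_\infty$ by a finitely generated group. Non-trivial finitely generated groups isomorphic to their squares were first constructed in \cite{Tyr74}. We need one with property (T).

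\begin{lem}\label{lem:T}
There is an infinite group $B$ with property (T) such that $B\cong B\times B$.
\end{lem}

\begin{proof}
Let $V$ be the vector space over $\Z/2$ with basis $v_1,v_2,\ldots$. Define $s_0v_n=v_{2n-1}$ and $s_1v_n=v_{2n}$. Let $s_0^*,s_1^*$ be the transposed operators, so $s_a^*s_b=\delta_{ab}$. For $x=(x_0,x_1,\ldots)$ with $x_i\in\{0,1\}$, define $u(x)v_n=x_iv_n$, where $2^i$ is the largest power of $2$ dividing $n$. If $ax$ denotes the sequence $(a,x_0,x_1,\ldots)$, then
$$u(ax)=a\,s_0s_0^*+s_1u(x)s_1^*,\qquad u(x)=s_1^*u(ax)s_1.$$

Let $R$ be the unital ring of $\operatorname{End}(V)$-valued functions of $x$ generated by $u$ and the constants $s_0,s_1,s_0^*,s_1^*$. By the two formulas, for each $a\in\{0,1\}$ the substitution $x\mapsto ax$ defines a surjective homomorphism $R\to R$. Together these give an injective homomorphism $R\to R\times R$. It sends $s_0^*us_0$ to $(0,1)$, so it is an isomorphism.

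Let $B=\mathrm{EL}_3(R)$ be the group generated by the elementary $3\times3$ matrices. Then $B\cong B\times B$. It is non-trivial, and hence infinite. Ershov and Jaikin-Zapirain \cite{EJ10} proved that $\mathrm{EL}_3(R)$ has property (T) for every finitely generated unital associative ring $R$.
\end{proof}

\begin{lem}\label{lem:different}
If $B$ is infinite and has property (T), then $B\not\approx B_\infty$.
\end{lem}

\begin{proof}
Suppose $\Si$ is a coupling of $G=B\times\Z$ and $H=B_\infty\times\Z$. Consider the non-amenable quotients $Q_n=\bigoplus_{i>n}B$ of $H$. Fix a fundamental domain for $H$, and let $\xi_n\in\cH(\Si,Q_n)$ equal $\delta_e$ on it. These vectors all have the same non-zero norm.

Every element of $H$ has trivial image in $Q_n$ for large $n$. By dominated convergence, $\|g\xi_n-\xi_n\|\to0$ for all $g\in G$. Property (T) gives a non-zero $B$-invariant vector in some $\cH(\Si,Q_n)$. So $\Si(B,Q_n)$ has positive measure. Since $G/B$ is amenable, this contradicts Lemma \ref{lem:amenable}.
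\end{proof}

\begin{lem}\label{lem:absorb}
If $B\cong B\times B$ and $\G$ is infinite, then $B\wr\G$ and $B_\infty\wr\G$ have free pmp actions with the same orbits.
\end{lem}

\begin{proof}
Give $\N=\{1,2,\ldots\}$ a probability measure with infinite mean. Let $X=\N^\G$, with the free ergodic shift action $(\gamma x)_\delta=x_{\gamma^{-1}\delta}$. Let $Z$ be a free pmp $B$-space. Then $B\wr\G$ acts freely on $X\times Z^\G$: the group $\G$ shifts both factors, and $\bigoplus_\G B$ acts coordinatewise on $Z^\G$.

Give $X\times\N$ the product of the measure on $X$ with counting measure. The set $U=\{(x,a):a\le x_e\}$ has infinite measure, so it can be cut into countably many sets of measure $1$. The product of $\G$ with the group of finitely supported permutations of $\N$ acts ergodically on $X\times\N$. So Lemma \ref{lem:exhaust} gives a bijection $X\times\N\to U$ which moves the first coordinate only within its $\G$-orbit.

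Identify $\G$ with the orbit of $x$ by $\delta\mapsto\delta^{-1}x$. Over this orbit, our bijection becomes a bijection
$$\pi_x:\G\times\N\to\{(\delta,a):a\le x_\delta\}.$$
It satisfies $\pi_{\gamma x}=\gamma\pi_x\gamma^{-1}$, where $\G$ acts by left translation on the first coordinate. Fix isomorphisms $B^n\cong B$ for all $n\ge1$. Together with $\pi_x$, they give isomorphisms
$$\alpha_x:\ \bigoplus_\G B_\infty\ \longrightarrow\ \bigoplus_{\delta\in\G}B^{x_\delta}\ \longrightarrow\ \bigoplus_\G B$$
such that $\alpha_{\gamma x}(\gamma\cdot b)=\gamma\cdot\alpha_x(b)$. Let $b\in\bigoplus_\G B_\infty$ act by $b(x,z)=(x,\alpha_x(b)z)$, and keep the action of $\G$. This is a free action of $B_\infty\wr\G$ with the same orbits.
\end{proof}

The group in the next lemma is a diagonal product of wreath products, in the style of \cite{NN59,BZ21}.

\begin{lem}\label{lem:fg}
If $B$ is a non-trivial finitely generated perfect group, then some finitely generated group $C$ is ME to $B_\infty\times\Z$.
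\end{lem}

\begin{proof}
Let $g_1,\ldots,g_r$ generate $B$. For $k\ge1$, let
$$W_k=B\wr(\Z/rk)=G_k\rtimes\Z/rk,\qquad L=\bigoplus_kG_k\cong B_\infty.$$
Note that $L$ is normal in $\prod_kW_k$. Let $\tau\in\prod_kW_k$ be the shift by $1$ in every coordinate. Let $f_a\in\prod_kG_k$ be the element whose $k$-th coordinate has $g_a$ at position $ak$ and $e$ elsewhere. Define $C=\langle\tau,f_1,\ldots,f_r\rangle$.

\medskip
\noindent{\bf Claim}. $C$ contains $L$, and $C/L$ is infinite and metabelian.

\begin{proof}
Let $f_{a,d}=\tau^df_a\tau^{-d}$. The elements $f_{a,d}$ and $f_{a,d'}$ commute. If $a\ne b$, then the $k$-th coordinate of $[f_{a,d},f_{b,d'}]$ is trivial unless
$$d'-d\equiv(a-b)k\pmod{rk},$$
in which case it is $[g_a,g_b]$ at a single position. The congruence forces $d'-d$ to be a non-zero multiple of $k$. So all these commutators lie in $L$.

If $d'-d=(a-b)k_0$, the congruence holds for $k=k_0$ and fails for all $k>k_0$. Assume inductively that $C$ contains $G_k$ for $k<k_0$. Then $C$ contains the element of $G_{k_0}$ which has $[g_a,g_b]$ at a single position. Conjugation by powers of $\tau$ moves this position arbitrarily. Conjugation by a suitable $f_{c,d}$ conjugates the entry by $g_c$. The commutators $[g_a,g_b]$ normally generate the perfect group $B$, so $G_{k_0}\le C$. Hence $L\le C$.

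The $f_{a,d}$ generate an abelian normal subgroup of $C/L$ with cyclic quotient, and $\tau$ has infinite order modulo $L$.
\end{proof}

The group $C/L$ acts by translation on $\prod_k\Z/rk$. Let $X$ be the product of this space with a free pmp $C/L$-space. Let $o:X\to\prod_k\Z/rk\le\prod_kW_k$ be the projection. Then
$$b(c,x)=o(cx)^{-1}\,c\,o(x)$$
is a cocycle $C\times X\to\prod_kG_k$. Denote its coordinates by $b_k$.

By \cite{OW80}, the $C/L$-orbits are the orbits of an aperiodic pmp transformation $T$. Choose $x\mapsto c_x\in C$ with $Tx=c_xx$. By Rokhlin's Lemma, there is $u_k:X\to G_k$ such that
$$u_k(Tx)\,b_k(c_x,x)\,u_k(x)^{-1}=e$$
outside a set of measure at most $2^{-k}$. (Set $u_k=e$ on the base of a tall tower and solve the equation going up the tower.) Let $u=(u_k)_k$ and $b'(c,x)=u(cx)b(c,x)u(x)^{-1}$.

By the Borel--Cantelli Lemma, $b'(c_x,x)\in L$ for almost every $x$. For each $x$, the restriction of $b'(\cdot,x)$ to $L$ is conjugation by an element of $\prod_kW_k$, so it is an automorphism of $L$. Since $L$ is the stabilizer of $x$, the cocycle identity now shows that $b'$ takes all its values in $L$. It also shows that $b'(\cdot,x)$ maps each coset of $L$ bijectively onto $L$.

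Define $n(c,x)\in\Z$ by $cx=T^{n(c,x)}x$. Then $\alpha=(b',n):C\times X\to L\times\Z$ is a cocycle, and $\alpha(\cdot,x)$ is a bijection for almost every $x$. Let $C$ act on $X\times(L\times\Z)$ by $c(x,h)=(cx,\alpha(c,x)h)$, and let $L\times\Z$ act by right translation. The set $X\times\{e\}$ is a fundamental domain for both actions, so this is a coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $B$ be as in Lemma \ref{lem:T}. It is finitely generated by property (T). Its abelianization is finitely generated and isomorphic to its own square, so $B$ is perfect. Let $C$ be as in Lemma \ref{lem:fg}, so that $C\approx B_\infty$.

By Lemma \ref{lem:absorb} and (\ref{eqn:TW}), both $B\wr\F_n$ and $C\wr\F_n$ are ME to $B_\infty\wr\F_n$. On the other hand, $B^k\cong B$ and $C^l\approx(B_\infty)^l\cong B_\infty$. So $B^k\not\approx C^l$ by Lemma \ref{lem:different}.
\end{proof}

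\end{document}
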